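\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\spt}{spt}
\allowdisplaybreaks

\begin{document}

\title[Sharp bounds for higher order spt-functions]{Sharp bounds for crank moments and higher order spt-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garvan proved that each even crank moment exceeds the corresponding rank moment, and asked for an elementary upper bound for the higher order spt-functions, which measure the difference. We give such a bound for all $n$ and all orders, with the best possible constant in each order. We also show that the even moments of the crank never exceed those of Dyson's $\operatorname{sech}^2$ law. The proofs use a differential inequality for formal power series and extend to a class of Bailey pairs. Matching lower bounds show that the known asymptotic formulas in order $k$ hold uniformly for $k=o(n^{1/4})$, and we prove that this range is optimal.
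\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p(n)$ be the number of partitions of $n$, and let $\spt(n)$ be the total number of smallest parts in these partitions, a function due to Andrews \cite{An08}. Write $N(m,n)$ and $M(m,n)$ for the number of partitions of $n$ with rank $m$ and with crank $m$. As usual, the crank numbers for $n=1$ are $M(\pm1,1)=1$ and $M(0,1)=-1$. Atkin and Garvan \cite{AG} introduced the moments
$$
N_{2k}(n)=\sum_m m^{2k}N(m,n),\qquad M_{2k}(n)=\sum_m m^{2k}M(m,n).
$$
The second moments satisfy
\begin{equation}\label{eq:second}
M_2(n)=2n\,p(n),\qquad M_2(n)-N_2(n)=2\spt(n),
\end{equation}
by Dyson \cite{Dy} and Andrews \cite{An08}. Garvan \cite{Ga11} proved that
\begin{equation}\label{eq:garvan}
M_{2k}(n)>N_{2k}(n)\qquad(k\ge1,\ n\ge1).
\end{equation}
He worked with the symmetrized moments
$$
\mu_{2k}(n)=\sum_m\binom{m+k-1}{2k}M(m,n),\qquad
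\eta_{2k}(n)=\sum_m\binom{m+k-1}{2k}N(m,n),
$$
and showed that the higher order spt-function
$$
\spt_k(n)=\mu_{2k}(n)-\eta_{2k}(n)
$$
counts the partitions of $n$ with nonnegative weights. Here $\spt_1=\spt$.

Define numbers $a_k$ by
\begin{equation}\label{eq:L}
L(t)=\frac{\sqrt6\,t}{\sin(\sqrt6\,t)}=\sum_{k\ge0}a_kt^{2k}
=1+t^2+\frac7{10}t^4+\frac{31}{70}t^6+\frac{381}{1400}t^8+\cdots.
\end{equation}
Thus $a_k=2(1-2^{1-2k})\zeta(2k)(6/\pi^2)^k$. The function $L(\sqrt n\,t)$ is the moment generating function of the $\operatorname{sech}^2$ law that Dyson \cite{Dy} proposed for the crank. Bringmann, Mahlburg and Rhoades \cite{BMR}, confirming a conjecture of Bringmann and Mahlburg \cite{BM}, proved that
\begin{align}
M_{2k}(n)&\sim(2k)!\,a_k\,n^k\,p(n),\label{eq:asy1}\\
\spt_k(n)\sim\frac{M_{2k}(n)-N_{2k}(n)}{(2k)!}&\sim\frac{\sqrt6}{\pi}\,a_{k-1}\,n^{k-1/2}\,p(n),\label{eq:asy2}
\end{align}
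for fixed $k$ as $n\to\infty$. In \cite[Section 7]{Ga11} Garvan asked whether his generating function for $\spt_k(n)$ yields an elementary upper bound. Our main result is that it yields a sharp one.

\begin{theorem}\label{thm:upper}
For all $k\ge1$ and $n\ge1$,
\begin{align}
\mu_{2k}(n)\le\frac{M_{2k}(n)}{(2k)!}&\le a_k\,n^k\,p(n),\label{eq:up1}\\
\spt_k(n)\le\frac{M_{2k}(n)-N_{2k}(n)}{(2k)!}&\le a_{k-1}\,n^{k-1}\spt(n).\label{eq:up2}
\end{align}
\end{theorem}

For $k=1$ these are the equalities \eqref{eq:second}. Inequality \eqref{eq:up1} says that the main term in \eqref{eq:asy1} is an upper bound for every $n$, and \eqref{eq:up2} bounds the gap in \eqref{eq:garvan} from above. The next theorem shows how little is lost.

\begin{theorem}\label{thm:lower}
For all $k\ge1$ and $n\ge1$,
\begin{align}
\mu_{2k}(n)&\ge a_k\,n^{k-1}\bigl(n\,p(n)-k(k-1)\spt(n)\bigr),\label{eq:low1}\\
\spt_k(n)&\ge a_{k-1}\,n^{k-1}\bigl(\spt(n)-k(k-1)\,p(n)\bigr).\label{eq:low2}
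\end{align}
\end{theorem}

The case $k=1$ of \eqref{eq:asy2}, due to Bringmann \cite{Br}, is
\begin{equation}\label{eq:sptasy}
\spt(n)\sim\frac{\sqrt{6n}}{\pi}\,p(n).
\end{equation}
Hence the upper and lower bounds agree up to a relative error $O(k^2/\sqrt n)$, and none of the constants in Theorem \ref{thm:upper} can be lowered. We can also let $k$ grow.

\begin{theorem}\label{thm:range}
Let $(k,n)$ run through a sequence of pairs of positive integers with $n\to\infty$. Each of \eqref{eq:asy1} and \eqref{eq:asy2} holds along the sequence if and only if $k=o(n^{1/4})$.
\end{theorem}

There is closely related earlier work. Chen, Ji and Zang \cite{CJZ} strengthened \eqref{eq:garvan} to an inequality between distribution functions. Dawsey and Masri \cite{DM} gave effective estimates for $\spt(n)$ by analytic methods. Dyson's law was proved by Bringmann and Dousse \cite{BD}, and Liu and Zhou \cite{LZ} obtained asymptotics for $M(m,n)$ in a wider range of $m$. Results of this kind offer an analytic route to statements like Theorem \ref{thm:range}. What we believe to be new is that the sharp inequalities hold without exception in $k$ and $n$, and that they follow from a formal identity.

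In Section \ref{sec:riccati} we prove this identity, a Riccati equation for the truncated crank product. Section \ref{sec:compare} turns it into a bound for every Taylor coefficient. In Section \ref{sec:bailey} we obtain a general inequality for Bailey pairs and deduce Theorem \ref{thm:upper}. Theorems \ref{thm:lower} and \ref{thm:range} are proved in Sections \ref{sec:lower} and \ref{sec:range}. The paper ends with some remarks and a short table.

\section{Truncated crank products}\label{sec:riccati}

All series are formal power series in $q$ and $t$ with real coefficients. We write $F\preceq G$ if every coefficient of $G-F$ is nonnegative. A prime denotes $\partial/\partial t$, and $\delta=q\,\partial/\partial q$. We use the standard notation $(a;q)_n$ and $(q)_n=(q;q)_n$.

\begin{definition}
Let
$$
x=e^t-2+e^{-t},\qquad x_i=\frac{q^i}{(1-q^i)^2}\quad(i\ge1).
$$
For $s\ge1$ let
$$
P_s=\frac1{(q^s;q)_\infty},\qquad G_s=\prod_{i\ge s}\frac1{1-xx_i}.
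$$
We put $P=P_1$ and
$$
\Phi=\frac{\delta P}{P}=\sum_{i\ge1}x_i=\sum_{n\ge1}\sigma(n)q^n.
$$
\end{definition}

These series have nonnegative coefficients, and so does $\log G_s$. Since
$$
(1-e^tq^i)(1-e^{-t}q^i)=(1-q^i)^2(1-xx_i),
$$
the crank generating function is
\begin{equation}\label{eq:C}
C:=\sum_{n\ge0}\sum_mM(m,n)e^{mt}q^n
=\frac{(q)_\infty}{(e^tq;q)_\infty(e^{-t}q;q)_\infty}=PG_1.
\end{equation}
Write $G_1=\sum_{k\ge0}A_kx^k$, where $A_k$ is a series in $q$, and let $H_s=q^sP_s/(1-q^s)$. In this notation Garvan's identities \cite[(1.3), (1.4)]{Ga11} are
\begin{equation}\label{eq:gen}
\sum_{n\ge1}\mu_{2k}(n)q^n=PA_k\quad(k\ge1),\qquad
\sum_{k,n\ge1}\spt_k(n)x^{k-1}q^n=\sum_{s\ge1}H_sG_s.
\end{equation}

For distinct positive integers $i,j$ put
$$
\tau_{ij}=\frac{x_ix_j}{x_i-x_j}=\frac{q^j}{(1-q^{j-i})(1-q^{j+i})}.
$$
Then $\tau_{ji}=-\tau_{ij}$, and $\tau_{ij}\succeq0$ when $i<j$. Also $\tau_{ij}$ is divisible by $q^{\max(i,j)}$, so the double sums below may be rearranged freely.

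\begin{lemma}\label{lem:T}
Let $i\ge1$ and $y=q^i$. Then
$$
T_i:=\sum_{\substack{j\ge1\\ j\ne i}}\tau_{ij}
=\frac{y}{1-y^2}\left(\frac{1+y+y^2}{1-y^2}-i\right).
$$
\end{lemma}

\begin{proof}
For $m\ne0$ let $\lambda_m=q^m/(1-q^m)$. Then $\lambda_m+\lambda_{-m}=-1$ and
$$
\tau_{ij}=\frac{y}{1-y^2}\,(\lambda_{j-i}-\lambda_{j+i}).
$$
The sum of $\lambda_{j-i}-\lambda_{j+i}$ over $j\ge1$, $j\ne i$, telescopes to
$$
\sum_{\substack{1-i\le m\le i\\ m\ne0}}\lambda_m+\lambda_{2i}
=1-i+\lambda_i+\lambda_{2i}=\frac{1+y+y^2}{1-y^2}-i.
$$
\end{proof}

\begin{theorem}\label{thm:riccati}
Let $s\ge1$, $w=G_s'/G_s$ and $Y_i=x(1+4x_i)/(1-xx_i)$. Then
\begin{equation}\label{eq:riccati}
w'+\coth(t/2)\,w-w^2
=6\sum_{i\ge s}x_i+2\,\frac{\delta G_s}{G_s}-2\sum_{1\le j<s\le i}\tau_{ji}Y_i.
\end{equation}
\end{theorem}

For $s=1$ the last sum is empty and \eqref{eq:riccati} is classical. It is a form of the heat equation for Jacobi's theta function; compare \cite{Ra} and the recurrence of Andrews and Rose \cite{AR}. For us the important point is that truncating the product introduces a term of one sign.

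\begin{proof}
We have
\begin{equation}\label{eq:x}
x''=x+2,\qquad \coth(t/2)\,x'=x+4,\qquad (x')^2=x(x+4).
\end{equation}
Write $w=\sum_{i\ge s}w_i$, and define $Z_i$, by
$$
w_i=\frac{x'x_i}{1-xx_i},\qquad Z_i=\frac{xx_i}{1-xx_i}.
$$
By \eqref{eq:x},
\begin{equation}\label{eq:diag}
w_i'+\coth(t/2)\,w_i-w_i^2=\frac{(6+2x)x_i}{1-xx_i}=6x_i+2(1+3x_i)Z_i.
\end{equation}
For $i\ne j$ we have
$$
Y_i-Y_j=\frac{x(x+4)(x_i-x_j)}{(1-xx_i)(1-xx_j)},
\qquad\text{so that}\qquad w_iw_j=\tau_{ij}(Y_i-Y_j).
$$
The antisymmetry of $\tau_{ij}$ now gives
\begin{equation}\label{eq:offdiag}
\sum_{\substack{i,j\ge s\\ i\ne j}}w_iw_j
=2\sum_{i\ge s}Y_i\sum_{\substack{j\ge s\\ j\ne i}}\tau_{ij}
=2\sum_{i\ge s}T_iY_i+2\sum_{1\le j<s\le i}\tau_{ji}Y_i.
\end{equation}
With $y=q^i$ we have $Y_i=Z_i(1+y)^2/y$ and $\delta x_i=ix_i(1+y)/(1-y)$. Hence, by Lemma \ref{lem:T},
\begin{equation}\label{eq:TY}
T_iY_i=Z_i\left(\frac{1+y+y^2}{(1-y)^2}-i\,\frac{1+y}{1-y}\right)
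=(1+3x_i)Z_i-\frac{x\,\delta x_i}{1-xx_i}.
\end{equation}
Sum \eqref{eq:diag} over $i\ge s$, subtract \eqref{eq:offdiag}, and use \eqref{eq:TY}. The terms $(1+3x_i)Z_i$ cancel, and the result follows because
$$
\sum_{i\ge s}\frac{x\,\delta x_i}{1-xx_i}=\frac{\delta G_s}{G_s}.
$$
\end{proof}

For a series $w$ that is odd in $t$ we define
$$
E(w)=w'+\frac{2w}{t}-w^2.
$$

\begin{cor}\label{cor:riccati}
Let $s\ge1$ and $w=G_s'/G_s$. Then
$$
E(w)\preceq6\,\frac{\delta P_s}{P_s}+2\,\frac{\delta G_s}{G_s}.
$$
\end{cor}

\begin{proof}
The series $w$ is $x'$ times a series with nonnegative coefficients, and
$$
\frac{2x'}{t}=\frac{4\sinh t}{t}\preceq2+2\cosh t=\coth(t/2)\,x'.
$$
So $2w/t\preceq\coth(t/2)\,w$. The last sum in \eqref{eq:riccati} has nonnegative coefficients. It remains to show that $\sum_{i\ge s}x_i\preceq\delta P_s/P_s$, that is,
$$
\sum_{i\mid n,\ i\ge s}\frac ni\le\sum_{i\mid n,\ i\ge s}i\qquad(n\ge1).
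$$
If these sums have $r$ terms, then the left side is the sum of the $r$ smallest divisors of $n$ and the right side is the sum of the $r$ largest.
\end{proof}

\section{Comparison with Dyson's law}\label{sec:compare}

The logarithmic derivative of \eqref{eq:L} is $\omega=1/t-\sqrt6\cot(\sqrt6\,t)$, and it satisfies $E(\omega)=6$. The next lemma compares $L$ with solutions of the corresponding inequality, in which the constant is replaced by an operator. We call a linear operator on $\mathbb R[[q]]$ \emph{positive} if it preserves $\preceq$. It acts on a series in $q$ and $t$ by acting on the coefficient of each power of $t$.

\begin{lemma}\label{lem:compare}
Let $\mathcal D$ be a positive operator. Suppose that $F$ is even in $t$, that $w$ is odd in $t$, that $F'=wF$, and that
\begin{equation}\label{eq:hyp}
Fw^jE(w)\preceq6\,\mathcal D(Fw^j)\qquad(j\ge0).
\end{equation}
Then, with $f=F|_{t=0}$,
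\begin{equation}\label{eq:concl}
[t^{2k}]F\preceq a_k\,\mathcal D^kf\qquad(k\ge0).
\end{equation}
The same holds with $\succeq$ in both \eqref{eq:hyp} and \eqref{eq:concl}.
\end{lemma}

\begin{proof}
For $j\ge0$ write
$$
Fw^j=\sum_{m\ge0}f_{j,m}t^m,\qquad L\omega^j=\sum_{m\ge0}c_{j,m}t^m.
$$
Differentiation gives
$$
(Fw^j)'+\frac{2j}{t}Fw^j=(j+1)Fw^{j+1}+jFw^{j-1}E(w).
$$
Here and below, a term with the factor $j$ is omitted when $j=0$. We use \eqref{eq:hyp} and take the coefficient of $t^{m-1}$. For $m\ge1$ this gives
$$
(m+2j)f_{j,m}\preceq(j+1)f_{j+1,m-1}+6j\,\mathcal Df_{j-1,m-1}.
$$
Since $E(\omega)=6$, the same calculation for $L$ gives
$$
(m+2j)c_{j,m}=(j+1)c_{j+1,m-1}+6j\,c_{j-1,m-1}.
$$
Also $f_{0,0}=f$, $c_{0,0}=1$, and $f_{j,0}=c_{j,0}=0$ for $j\ge1$. By induction on $m$ and the positivity of $\mathcal D$,
$$
f_{j,m}\preceq c_{j,m}\,\mathcal D^{(j+m)/2}f
$$
whenever $j+m$ is even. The case $j=0$, $m=2k$ is \eqref{eq:concl}. The proof for $\succeq$ is identical.
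\end{proof}

\begin{theorem}\label{thm:general}
Let $s\ge1$, and let $W\succeq0$ be a series in $q$ alone. Then
\begin{equation}\label{eq:general1}
[t^{2k}]\,WP_sG_s\preceq a_k\,\delta^k(WP_s)\qquad(k\ge0).
\end{equation}
If $W$ has constant term zero, then also
\begin{equation}\label{eq:general2}
[t^{2k}]\,xWP_sG_s\preceq a_{k-1}\,\delta^{k-1}(WP_s)\qquad(k\ge1).
\end{equation}
\end{theorem}

\begin{proof}
Let $F=WP_sG_s$ and $w=G_s'/G_s$. Then
\begin{equation}\label{eq:leibniz}
\delta(Fw^j)=\left(\frac{\delta P_s}{P_s}+\frac{\delta G_s}{G_s}\right)Fw^j+P_sG_s\,\delta(Ww^j).
\end{equation}
Every series on the right has nonnegative coefficients. So Corollary \ref{cor:riccati} gives \eqref{eq:hyp} with $\mathcal D=\delta$, and \eqref{eq:general1} follows from Lemma \ref{lem:compare}.

Now suppose that $q$ divides $W$, and write $WP_s=\sum_{n\ge1}b(n)q^n$. Applying \eqref{eq:general1} to $W/q$ we obtain
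$$
[q^n]\,WP_sG_s\preceq b(n)\,L(\sqrt{n-1}\,t).
$$
By the product formula for the sine, $\log L(t)=t^2+\cdots$ has nonnegative coefficients. Hence $\log L(\sqrt n\,t)\succeq t^2+\log L(\sqrt{n-1}\,t)$. Since
$$
x=\sum_{r\ge0}\frac{2t^{2r+2}}{(2r+2)!}\preceq t^2e^{t^2},
$$
it follows that $x\,L(\sqrt{n-1}\,t)\preceq t^2L(\sqrt n\,t)$. This proves \eqref{eq:general2}.
\end{proof}

\section{Upper bounds from Bailey pairs}\label{sec:bailey}

\begin{definition}
Two sequences $(\alpha_n)$, $(\beta_n)$ of power series in $q$, with $\alpha_0=\beta_0=1$, form a \emph{Bailey pair relative to $1$} if
$$
\beta_n=\sum_{r=0}^n\frac{\alpha_r}{(q)_{n-r}(q)_{n+r}}\qquad(n\ge0).
$$
To such a pair we attach the series
$$
R_\alpha=P\left(1+\sum_{r\ge1}\frac{\alpha_rq^r(1-e^t)(1-e^{-t})}{(1-e^tq^r)(1-e^{-t}q^r)}\right)
=P\left(1-\sum_{r\ge1}\frac{\alpha_r\,xx_r}{1-xx_r}\right)
$$
and its moments $N^\alpha_{2k}(n)=(2k)!\,[t^{2k}q^n]R_\alpha$.
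\end{definition}

We use the following result.

\begin{theorem}[{Garvan \cite[Theorem 3.3]{Ga11}}]\label{thm:garvan}
For a Bailey pair relative to $1$ and $k\ge1$,
$$
\sum_{n_k\ge\cdots\ge n_1\ge1}(q)_{n_1}^2\,\beta_{n_1}\,x_{n_1}\cdots x_{n_k}
=A_k+\sum_{r\ge1}\alpha_rx_r^k.
$$
\end{theorem}

\begin{theorem}\label{thm:bailey}
Suppose that a Bailey pair relative to $1$ satisfies $(q)_s\beta_s\succeq0$ for all $s\ge1$. Then, for all $k,n\ge1$,
$$
0\le\frac{M_{2k}(n)-N^\alpha_{2k}(n)}{(2k)!}\le a_{k-1}\,n^{k-1}\,\frac{M_2(n)-N^\alpha_2(n)}{2}.
$$
\end{theorem}

\begin{proof}
Multiply the identity of Theorem \ref{thm:garvan} by $Px^k$ and sum over $k\ge1$. Since $P\,(q)_s\,x_s=H_s$, we obtain
\begin{equation}\label{eq:CR}
C-R_\alpha=x\sum_{s\ge1}(q)_s\beta_s\,H_sG_s.
\end{equation}
This gives the left inequality. For the right inequality apply \eqref{eq:general2} to each term, with $W=(q)_s\beta_s\,q^s/(1-q^s)$, and note that the coefficient of $t^2$ in \eqref{eq:CR} is $\sum_s(q)_s\beta_sH_s$.
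\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The right inequality in \eqref{eq:up1} is \eqref{eq:general1} with $s=1$ and $W=1$, by \eqref{eq:C}. For the Bailey pair
$$
\alpha_r=(-1)^rq^{r(3r-1)/2}(1+q^r)\quad(r\ge1),\qquad\beta_s=\frac1{(q)_s},
$$
used in \cite[Section 3]{Ga11}, the series $R_\alpha$ is the rank generating function. So Theorem \ref{thm:bailey} and \eqref{eq:second} give the right inequality in \eqref{eq:up2}.

By \eqref{eq:gen} and \eqref{eq:CR}, the coefficients of $x^kq^n$ in $C$ and $C-R_\alpha$ are $\mu_{2k}(n)$ and $\spt_k(n)$. They are nonnegative, and $x^k\succeq t^{2k}$. This gives the two left inequalities.
\end{proof}

\begin{example}[Generalized ranks]
By Bailey's lemma, a Bailey pair relative to $1$ produces another one,
$$
\alpha_r^*=q^{r^2}\alpha_r,\qquad
(q)_s\beta_s^*=\sum_{r=0}^sq^{r^2}\frac{(q)_s}{(q)_r(q)_{s-r}}\,(q)_r\beta_r.
$$
This step preserves the hypothesis of Theorem \ref{thm:bailey}. Starting from the rank pair we obtain $\alpha_r=(-1)^rq^{r((2j-1)r-1)/2}(1+q^r)$ for every $j\ge2$. The numbers $N^\alpha_{2k}(n)$ are then the moments of the $j$-rank of \cite{Ga94}, which were studied by Dixit and Yee \cite{DY}. So Theorem \ref{thm:bailey} compares the crank with every $j$-rank.
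\end{example}

\begin{example}[The spt-crank]
Andrews, Garvan and Liang \cite{AGL} defined spt-crank numbers $N_S(m,n)$ whose generating function is
$$
\sum_{m,n}N_S(m,n)e^{mt}q^n
=\sum_{s\ge1}\frac{q^s(q^{s+1};q)_\infty}{(e^tq^s;q)_\infty(e^{-t}q^s;q)_\infty}
=\sum_{s\ge1}H_sG_s.
$$
By \eqref{eq:general1} they obey the same bound as the crank:
$$
\sum_mm^{2k}N_S(m,n)\le(2k)!\,a_k\,n^k\spt(n).
$$
\end{example}

\section{Lower bounds}\label{sec:lower}

Let $\pi_k=\sum_{i\ge1}x_i^k$, so that $\pi_1=\Phi$. We begin with a $q$-analog of Euler's convolution formula for $\zeta(2k)$. It is proved by the classical partial fraction argument.

\begin{lemma}\label{lem:euler}
For $k\ge2$,
$$
(2k+1)\pi_k-2\sum_{r=1}^{k-1}\pi_r\pi_{k-r}
=\sum_{i\ge1}\frac{x_i^{k-2}q^{2i}}{1-q^{2i}}\left(\frac{4i}{(1-q^i)^2}-\frac1{1-q^{2i}}\right)\succeq0.
$$
\end{lemma}

\begin{proof}
We have
$$
\sum_{r=1}^{k-1}\pi_r\pi_{k-r}
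=(k-1)\pi_k+\sum_{i\ne j}\tau_{ij}\bigl(x_i^{k-1}-x_j^{k-1}\bigr)
=(k-1)\pi_k+2\sum_{i\ge1}x_i^{k-1}T_i.
$$
So the left side of the lemma is $\sum_ix_i^{k-1}(3x_i-4T_i)$. By Lemma \ref{lem:T}, with $y=q^i$,
$$
3x_i-4T_i=\frac{4iy}{1-y^2}-\frac{y}{(1+y)^2}.
$$
Multiplying by $x_i^{k-1}$ gives the stated summand. It has nonnegative coefficients because $(1-y)^{-2}\succeq(1-y^2)^{-1}$.
\end{proof}

\begin{cor}\label{cor:Ak}
For $k\ge0$ we have $A_k\succeq a_k\Phi^k$.
\end{cor}

\begin{proof}
Let $F=\prod_{i\ge1}(1-t^2x_i)^{-1}=\sum_kA_kt^{2k}$ and $w=F'/F=2\sum_{k\ge1}\pi_kt^{2k-1}$. By Lemma \ref{lem:euler},
$$
E(w)=6\Phi+2\sum_{k\ge2}\Bigl((2k+1)\pi_k-2\sum_{r=1}^{k-1}\pi_r\pi_{k-r}\Bigr)t^{2k-2}\succeq6\Phi.
$$
Apply the reversed form of Lemma \ref{lem:compare}, with $\mathcal D$ equal to multiplication by $\Phi$.
\end{proof}

It remains to compare multiplication by $\Phi$ with $\delta$.

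\begin{lemma}\label{lem:delta}
Let $W\succeq0$ be a series in $q$, and let $F=PW$. For $k\ge1$,
$$
\delta^kF-F\Phi^k\preceq k\,\delta^{k-1}(P\,\delta W)+\binom k2\delta^{k-2}(F\,\delta\Phi),
$$
where the last term is omitted when $k=1$.
\end{lemma}

\begin{proof}
For $j\ge0$,
\begin{equation}\label{eq:step}
\delta(F\Phi^j)=F\Phi^{j+1}+(P\,\delta W)\Phi^j+j(F\,\delta\Phi)\Phi^{j-1}.
\end{equation}
By induction $PW\Phi^j\preceq\delta^j(PW)$. This also holds with $\delta W$ or $W\delta\Phi$ in place of $W$. Now apply $\delta^{k-1-j}$ to \eqref{eq:step} and sum over $0\le j<k$. We obtain
\begin{align*}
\delta^kF-F\Phi^k&=\sum_{j=0}^{k-1}\delta^{k-1-j}\bigl((P\,\delta W)\Phi^j+j(F\,\delta\Phi)\Phi^{j-1}\bigr)\\
&\preceq k\,\delta^{k-1}(P\,\delta W)+\sum_{j=1}^{k-1}j\,\delta^{k-2}(F\,\delta\Phi).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:aux}
Let $h(n)=\sum_{j=0}^{n-1}p(j)$. For $n\ge1$,
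\begin{gather}
h(n)\le\spt(n)\le h(n)+p(n),\label{eq:h}\\
[q^n]\,P\,\delta\Phi=\spt_2(n)+n\spt(n)\le2n\spt(n).\label{eq:dPhi}
\end{gather}
\end{lemma}

\begin{proof}
The generating functions of $h(n)$ and $\spt(n)$ are $H_1$ and $\sum_sH_s$. Sorting partitions by their smallest part gives $\sum_{s\ge1}q^sP_s=P-1$. Hence
\begin{equation}\label{eq:Hs}
H_1\preceq\sum_{s\ge1}H_s\preceq\frac1{1-q}\sum_{s\ge1}q^sP_s\preceq\frac{P}{1-q},
\end{equation}
which is \eqref{eq:h}.

A relation of Atkin and Garvan gives \cite[(6.4)]{Ga11}
$$
24\spt_2(n)=\bigl(2n-\tfrac13\bigr)M_2(n)-\tfrac53M_4(n)+12nN_2(n).
$$
By \eqref{eq:second} this can be written as
\begin{equation}\label{eq:spt2}
24\bigl(\spt_2(n)+n\spt(n)\bigr)=\bigl(28n^2-\tfrac23n\bigr)p(n)-\tfrac53M_4(n).
\end{equation}
Let $\Phi_3=\sum_{n\ge1}\sigma_3(n)q^n$. Since $\log G_1=\Phi t^2+\frac1{12}\Phi_3t^4+\cdots$, the generating function of $M_4(n)$ is $P(2\Phi_3+12\Phi^2)$. The classical identity $5\Phi_3=12\Phi^2+6\,\delta\Phi-\Phi$ (see \cite{Ra}) then gives
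$$
\tfrac53\sum_nM_4(n)q^n=P\bigl(28\Phi^2+4\,\delta\Phi-\tfrac23\Phi\bigr).
$$
As $\delta P=P\Phi$ and $\delta^2P=P(\Phi^2+\delta\Phi)$, the right side of \eqref{eq:spt2} has generating function $24P\,\delta\Phi$. This is the equality in \eqref{eq:dPhi}. The inequality is the case $k=2$ of \eqref{eq:up2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For $k=1$ both statements are equalities, so let $k\ge2$. By \eqref{eq:gen} and Corollary \ref{cor:Ak} we have $\mu_{2k}(n)\ge a_k[q^n]P\Phi^k$. Lemma \ref{lem:delta} with $W=1$, together with \eqref{eq:dPhi}, gives
$$
[q^n]P\Phi^k\ge n^kp(n)-k(k-1)n^{k-1}\spt(n).
$$
This proves \eqref{eq:low1}.

Let $r=k-1$. Keeping only the term $s=1$ in \eqref{eq:gen}, we have
$$
\spt_k(n)\ge[q^n]H_1A_r\ge a_r\,[q^n]H_1\Phi^r.
$$
We apply Lemma \ref{lem:delta} with $W=q/(1-q)$, so that $F=H_1$ and $\delta W=x_1$. Since $x_1\preceq\Phi$,
$$
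[q^n]P\,\delta W=\sum_{j=0}^{n-1}(n-j)p(j)\le[q^n]P\Phi=n\,p(n).
$$
By \eqref{eq:dPhi} and \eqref{eq:h},
$$
[q^n]H_1\,\delta\Phi\le2n\sum_{m=1}^{n-1}\spt(m)
\le2n\sum_{j=0}^{n-1}(n-j)p(j)\le2n^2p(n).
$$
Therefore
\begin{align*}
[q^n]H_1\Phi^r&\ge n^r\bigl(h(n)-r\,p(n)-r(r-1)\,p(n)\bigr)\\
&\ge n^r\bigl(\spt(n)-(r^2+1)\,p(n)\bigr).
\end{align*}
Since $r^2+1\le k(k-1)$, this proves \eqref{eq:low2}.
\end{proof}

\section{The range of uniformity}\label{sec:range}

When $k$ is large we can improve Theorem \ref{thm:upper} by choosing a smaller operator in Lemma \ref{lem:compare}. For $k\ge0$ and $n\ge1$ let
$$
\Theta_k(n)=\prod_{j=0}^{k-1}\frac{2+e^{-j/\sqrt{2n}}}{3}.
$$

\begin{theorem}\label{thm:theta}
For $k\ge2$ and $n\ge1$,
\begin{align}
M_{2k}(n)&\le(2k)!\,a_k\,\Theta_k(n)\,n^k\,p(n),\label{eq:theta1}\\
\spt_k(n)&\le a_{k-1}\,\Theta_{k-1}(n)\,n^{k-1}\bigl(\spt(n)+p(n)\bigr).\label{eq:theta2}
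\end{align}
\end{theorem}

\begin{proof}
Let $F=PG_1$ and $w=G_1'/G_1$. By Corollary \ref{cor:riccati} and \eqref{eq:leibniz},
$$
Fw^jE(w)\preceq4\Phi Fw^j+2\left(\Phi+\frac{\delta G_1}{G_1}\right)Fw^j\preceq(4\Phi+2\delta)(Fw^j).
$$
So Lemma \ref{lem:compare} applies with $\mathcal D=\frac13(\delta+2\Phi)$, and $[t^{2k}]C\preceq a_k\mathcal D^kP$. We claim that, for all $k\ge0$,
\begin{equation}\label{eq:Dk}
[q^m]\,\mathcal D^kP\le\Theta_k(n)\,m^kp(m)\qquad(0\le m\le n),
\end{equation}
where $0^0=1$. This is clear if $k=0$ or $m=0$. Suppose it holds for $k$, and let $1\le m\le n$. Then
$$
[q^m]\,\mathcal D^{k+1}P\le\frac{\Theta_k(n)}3\left(m^{k+1}p(m)+2\sum_{i=1}^m\sigma(i)\,p(m-i)\,(m-i)^k\right).
$$
The weights $\sigma(i)p(m-i)$ have sum $m\,p(m)$. Since
$$
\sum_{i\le y}\sigma(i)=\sum_{d\le y}d\lfloor y/d\rfloor\le y^2,
$$
the terms with $i\le\sqrt{m/2}$ carry at most half of this weight. For the other terms, $(m-i)^k\le m^ke^{-k/\sqrt{2n}}$. So the sum over $i$ is at most $\frac12(1+e^{-k/\sqrt{2n}})\,m^{k+1}p(m)$, and \eqref{eq:Dk} holds for $k+1$. Taking $m=n$ gives \eqref{eq:theta1}.

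For every $s$, the coefficient of $x^{k-1}$ in $G_s$ is $\preceq A_{k-1}$. Hence, by \eqref{eq:gen}, \eqref{eq:Hs}, the left inequality in \eqref{eq:up1}, and \eqref{eq:Dk},
$$
\spt_k(n)\le[q^n]\frac{PA_{k-1}}{1-q}=\sum_{m=1}^n\mu_{2k-2}(m)
\le a_{k-1}\,\Theta_{k-1}(n)\,n^{k-1}\sum_{m=1}^np(m).
$$
Now \eqref{eq:theta2} follows from \eqref{eq:h}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
If $k=o(n^{1/4})$, then \eqref{eq:asy1} and \eqref{eq:asy2} follow from Theorems \ref{thm:upper} and \ref{thm:lower} and from \eqref{eq:sptasy}.

Otherwise there is an $\varepsilon>0$ such that $k-1\ge\lceil\varepsilon n^{1/4}\rceil$ along a subsequence. Along it,
$$
\Theta_k(n)\le\Theta_{k-1}(n)\le\Theta_{\lceil\varepsilon n^{1/4}\rceil}(n)
\longrightarrow\exp\left(-\frac{\varepsilon^2}{6\sqrt2}\right)<1,
$$
because $\log\frac13(2+e^{-u})=-\frac13u+O(u^2)$. By Theorem \ref{thm:theta} and \eqref{eq:sptasy}, the ratios of $M_{2k}(n)$ and $\spt_k(n)$ to the right sides of \eqref{eq:asy1} and \eqref{eq:asy2} have upper limit less than $1$ along this subsequence.
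\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Dawsey and Masri \cite{DM} proved that $\spt(n)<\sqrt n\,p(n)$ for $n\ge5$. Since $a_k<2(6/\pi^2)^k$, inequality \eqref{eq:up2} gives the simple estimate
$$
\spt_k(n)<2\left(\frac6{\pi^2}\right)^{k-1}n^{k-1/2}\,p(n)\qquad(k\ge1,\ n\ge5).
$$

Our results concern only the size of the moments. They settle the first of the two questions at the end of \cite{Ga11}. The second asks for Hecke-type congruences for $\spt_k(n)$. Wang and Yang \cite{WY} and Williams \cite{Wi} have found such congruences in low orders. We have not resolved this harder question for general $k$.

The table below suggests that the ratio $\spt_k(n)/(a_{k-1}n^{k-1}\spt(n))$ decreases with $k$. This would give
$$
\spt_{k+1}(n)\le\frac{a_k}{a_{k-1}}\,n\spt_k(n),
$$
which we have proved only for $k=1$.

\section{Table}\label{sec:table}

The following values of $\spt_k(n)/(a_{k-1}n^{k-1}\spt(n))$ are computed from the table in \cite{Ga11} and rounded to three places. By Theorems \ref{thm:upper} and \ref{thm:lower}, each column is bounded by $1$ and tends to $1$.
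$$
\begin{array}{r|cccc}
n\backslash k&1&2&3&4\\ \hline
5&1&0.500&0.114&0.012\\
10&1&0.618&0.245&0.061\\
20&1&0.733&0.403&0.161\\
29&1&0.781&0.482&0.229
\end{array}
$$

\end{document}
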